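\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}

\title[Sets with doubling $4+\delta$]{Sharp densities and polynomial bounds for sets with doubling $4+\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jing and Mudgal showed that a set $A$ of integers with doubling $4+\delta$ has density $1/2-o(1)$ on a long arithmetic progression or density $1-o(1)$ on a large proper $2$-dimensional progression, as $\delta\to0$. We obtain the densities $2/(4+\delta)-O(\delta^2)$ and $4/(4+\delta)-O(\delta^2)$, on progressions of size $\delta^{O(1)}|A|$. The main terms and the order of the error term are best possible. We also obtain polynomial bounds in the theorem of Eberhard, Green and Manners on sets with doubling less than $4$.
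\end{abstract}

\maketitle

\section{Introduction}

We study how densely a finite set $A\subset\ZZ$ with $|A+A|\le K|A|$ must fill some progression, when $K$ is at most a little larger than $4$. A \emph{$d$-dimensional progression} is a set
\[ P=\{v_0+l_1v_1+\dots+l_dv_d : 0\le l_i<L_i\}, \]
and it is \emph{proper} if $|P|=L_1\cdots L_d$. The \emph{density} of $A$ on $P$ is $|A\cap P|/|P|$. A proper progression satisfies $|P\pm P|\le 2^d|P|$, so a subset of density $2^d/K$ has doubling at most $K$ for a trivial reason. Green \cite[Problem 30]{Gr} asked whether every set with $|A-A|\le K|A|$ has a structured subset whose doubling is at most $K+\eps$ for a similarly evident reason.

Eberhard, Green and Manners \cite[Theorem 6.4]{EGM} proved that if $|A-A|\le(4-\delta)|A|$, then $A$ has density $1/2+\Omega(\delta)$ on a $1$-dimensional progression of size $\gg_\delta|A|$. Jing and Mudgal \cite[Theorem 1.2]{JM} passed the threshold $4$. They showed that if $\delta$ is small enough in terms of $\eps'$ and $|A\pm A|\le(4+\delta)|A|$, then $A$ has density $1/2-\eps'$ on a $1$-dimensional progression or density $1-\eps'$ on a proper $2$-dimensional progression, again of size $\gg_\delta|A|$. Moreira and Mudgal \cite{MM} have since proved an analogue for infinite sets. The theorem in \cite{JM} gives no rate for $\eps'$ in terms of $\delta$, and the sizes in \cite{EGM} and \cite{JM} come from the arithmetic regularity lemma. Our main result determines the rate, including the order of the second term, and makes the size polynomial.

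\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $0<\delta\le1/2$, and let $A\subset\ZZ$ be a finite, non-empty set with $|A+A|\le(4+\delta)|A|$ or $|A-A|\le(4+\delta)|A|$. Then one of the following holds.
\begin{enumerate}
\item There is a $1$-dimensional progression $P$ with $|P|\ge\delta^C|A|$ and
\[ \frac{|A\cap P|}{|P|}\ge\frac{2}{4+\delta}-C\delta^2. \]
\item There is a proper $2$-dimensional progression $Q$ with $|Q|\ge\delta^C|A|$ and
\[ \frac{|A\cap Q|}{|Q|}\ge\frac{4}{4+\delta}-C\delta^2. \]
\end{enumerate}
\end{theorem}

The two densities are $1/2-\delta/8-O(\delta^2)$ and $1-\delta/4-O(\delta^2)$. Theorem \ref{main} is the case $B=\pm A$, $\eps=\delta^2$ of the next result, which allows two different sets and also covers $2\le K\le4$. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{general}
There is an absolute constant $C$ with the following property. Let $K\ge2$ and $0<\eps\le1/2$, and let $A,B\subset\ZZ$ satisfy $|A|=|B|=n\ge1$ and $|A+B|\le Kn$. Then for some $d\in\{1,2\}$ there is a proper $d$-dimensional progression $P$ with $|P|\ge\eps^Cn$ on which $A$ or $B$ has density at least
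\[ \frac{2^d}{K}-C(K-4)_+^2-\eps. \]
\end{theorem}

Taking $K=4-\delta$ and $\eps=\delta^2/32$ rules out $d=2$, and gives a polynomial form of the theorem of Eberhard, Green and Manners.

\begin{corollary}
Let $0<\delta\le 1/2$. If a finite, non-empty set $A\subset\ZZ$ has $|A+A|\le(4-\delta)|A|$ or $|A-A|\le(4-\delta)|A|$, then $A$ has density at least $1/2+\delta/8$ on a $1$-dimensional progression of size at least $\delta^{O(1)}|A|$.
\end{corollary}

The quadratic error term is necessary, and so is a polynomial loss in the size.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item There is $c_0>0$ such that for all small $\delta>0$ and all $\lambda>0$ there is a finite, non-empty set $A=-A$ with $|A+A|\le(4+\delta)|A|$ which, for $d\in\{1,2\}$, has density at most $2^d/(4+\delta)-c_0\delta^2$ on every proper $d$-dimensional progression of size at least $\lambda|A|$.
\item For $K=4$ and arbitrarily small $\eps$, there are sets $A=B$ for which every progression with the density given by Theorem \ref{general} has size at most $30\eps|A|$.
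\end{enumerate}
\end{proposition}

We do not determine the best exponent in the size bound, and it remains open whether one can take $|P|\gg\eps n$. Our exponent is not explicit, because the proof uses a compactness argument once, with fixed parameters.

Several related stability results are known. Van Hintum, Spink and Tiba \cite{HST} and van Hintum and Keevash \cite{HK} describe sets of doubling near $2^k$ under non-degeneracy hypotheses, which for $k=2$ exclude dense subsets of an interval. Quantitative inverse theorems of Kneser type appear in work of Christ and Iliopoulou \cite{CI} for compact connected groups and of Grynkiewicz \cite{Gry} for groups of prime order. Transferring such theorems to $\ZZ$ by regularity does not give polynomial bounds, so we carry out the quantitative part of our argument directly in $\ZZ$.

\subsection*{Proof ideas}
We assume that $A$ and $B$ are not too dense on any large progression and bound $|A+B|$ from below. As in the Hadwiger--Ohmann proof of the Brunn--Minkowski inequality \cite{HO}, we cut both sets into corresponding pieces with disjoint sumsets. Suppose that we can always account for a fixed proportion of the elements with the sharp constant, leaving at most six other pieces. Then induction gives the sharp bound with a power-saving error. This is the source of the polynomial size.

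To find a piece that we can account for, we need structure only to a fixed accuracy. Here we follow \cite{EGM} and \cite{JM}, passing to a dense model and applying Kneser's inequality and its inverse in a compact group. The resulting piece either nearly fills a square in a planar lattice, or has nearly the largest permitted density in a progression. The first case follows from further cuts.

In the second case the difficult situation is density near $1/2$. The integers missing from $A+B$ then supply a set $X$ of almost periods of $B$. Small sets of almost periods and complements of sumsets play related roles in \cite{Ta} and \cite{Gry}. If $X$ has density much larger than $\delta^2$, its iterated sumsets grow less than cubically, and a theorem of Tao and Vu \cite{TV2} lifts $X$ to a thin horizontal strip in a planar lattice. We then prove a sharp inequality on horizontal bands by an isoperimetric argument, and integrate it over level sets, as in the proof of the Pr\'ekopa--Leindler inequality.

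\subsection*{Outline}
In \S\ref{s:ind} we reduce Theorem \ref{general} to a splitting statement for dense sets, and in \S\ref{s:block} we find the structured piece. The two cases are treated in \S\ref{s:two} and \S\ref{s:one}. The second relies on a local Kneser inequality, proved in \S\ref{s:lattice} and \S\ref{s:bands}. Proposition \ref{sharp} is proved in \S\ref{s:ex}. Appendix \ref{s:app} constructs the limit group used in \S\ref{s:block}.

\subsection*{Notation}
We write $\TT=\RR/\ZZ$ and $e(x)=e^{2\pi ix}$. The $k$-fold sumset of $X$ is $kX$, and $\lambda\cdot R$ is a dilate. Haar probability measure is denoted by $\mu$. Lattices in $\RR^2$ have rank $2$, their covolume is $\det\Lambda$, and rectangles are parallel to the axes. We fix positive absolute constants
\[ \eta_0,\quad \eta,\quad \kappa,\quad 1/C_0, \]
each sufficiently small in terms of those before it. Except in \S\ref{s:block}, \S\ref{s:ex} and the appendix, the constants implied by $O(\cdot)$ and $\ll$ are absolute and independent of these four.

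\section{Induction and the dense model}\label{s:ind}

Let $0<\alpha\le1$ and $D\in\NN$. A set of integers is \emph{$(\alpha,D)$-sparse} if, for $d\in\{1,2\}$, it has density at most $d\alpha$ on every proper $d$-dimensional progression of size at least $D$. This property passes to subsets and is invariant under affine changes of variable. Throughout, we put
\[ \beta=\min\{1,2\alpha\},\qquad \gamma=1-\beta, \]
and we call $(\alpha,\eps)$ \emph{admissible} if $\eps>0$ and $C_0\gamma^2\le\eps\le1/C_0$. In that case $\gamma\le1/C_0$, so $\alpha\ge0.49$.

\begin{theorem}\label{sparse}
There is an absolute constant $C_1$ such that, if $(\alpha,\eps)$ is admissible and $A,B$ are $(\alpha,D)$-sparse sets of size $n\ge\eps^{-C_1}D$, then $|A+B|\ge(2/\alpha-11\eps)n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\delta=(K-4)_+$. We may assume $\delta\le1/(20C_0)$, since otherwise the required density is negative for large $C$. Define
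\[ \eps_1=\eps/(100C_0)+C_0\delta^2\le1/(100C_0),\qquad 2/\alpha=K+12\eps_1. \]
Then $\gamma\le(\delta+12\eps_1)/4$, so $C_0\gamma^2\le C_0\delta^2/8+18C_0\eps_1^2\le\eps_1$ and $(\alpha,\eps_1)$ is admissible. Let $D=\lfloor\eps_1^{C_1}n\rfloor$. If $D=0$, a single point of $A$ serves as $P$. Otherwise Theorem \ref{sparse} shows that $A$ or $B$ is not $(\alpha,D)$-sparse. This suffices, because $D\ge\eps^Cn$ for large $C$ and $d\alpha=2^d/(K+12\eps_1)\ge2^d/K-12\eps_1$.
\end{proof}

Theorem \ref{sparse} follows by induction from the next statement.

\begin{proposition}\label{split}
Let $(\alpha,\eps)$ be admissible, and let $A,B$ be $(\alpha,D)$-sparse sets of size $n\ge\eps^{-30}D$ with $|A+B|\le2n/\alpha$. Then there are sets $A_i\subseteq A$ and $B_i\subseteq B$ with $|A_i|=|B_i|=n_i\ge0$, for $1\le i\le6$, such that $n_0=n-\sum_{i=1}^6n_i\ge\kappa^2n$ and
\[ |A+B|\ge(2/\alpha-10\eps)n_0+\sum_{i=1}^6|A_i+B_i|. \]
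\end{proposition}

\begin{proof}[Proof of Theorem \ref{sparse}]
Choose $\vartheta\in(0,1)$ with $6^{1-\vartheta}(1-\kappa^2)^\vartheta\le1$, and put $n_*=\eps^{-30}D$. We claim that all $(\alpha,D)$-sparse sets $A,B$ of a common size $n$ satisfy
\[ E(A,B):=(2/\alpha-10\eps)n-|A+B|\le5n_*^{1-\vartheta}n^\vartheta. \]
This is clear if $n\le n_*$ or $|A+B|>2n/\alpha$. Otherwise Proposition \ref{split}, induction on $n$ and concavity give
\[ E(A,B)\le\sum_{i=1}^6E(A_i,B_i)\le5n_*^{1-\vartheta}\,6^{1-\vartheta}\big((1-\kappa^2)n\big)^\vartheta\le5n_*^{1-\vartheta}n^\vartheta. \]
Thus $E(A,B)\le\eps n$ once $n\ge(5/\eps)^{1/(1-\vartheta)}n_*$.
\end{proof}

As in \cite[\S6]{EGM} and \cite[\S2]{JM}, we now pass to dense sets.

\begin{lemma}\label{model}
If $\alpha\ge0.49$ and $A^*$ is Freiman $42$-isomorphic to an $(\alpha,D)$-sparse set $A$, then $A^*$ is $(\alpha,3D)$-sparse.
\end{lemma}

\begin{proof}
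Suppose that $S=A^*\cap P$ has more than $d\alpha|P|$ elements, where $P$ is a proper $d$-dimensional progression with $|P|\ge3D$.

If $d=1$, shrink $P$ to the shortest progression containing $S$. It still has at least $|S|>D$ elements. After an affine change of variable, $P=\{0,\dots,l\}$, we have $0,l\in S$, and the image $\bar S$ of $S$ generates $\ZZ/l\ZZ$. Also $|\bar S|\ge|S|/2>l/5$. If the stabiliser $H$ of $10\bar S$ were a proper subgroup, Kneser's addition theorem \cite[\S5.1]{TV1} would give $|10\bar S|\ge10|\bar S+H|-9|H|>5|\bar S|>l$. Hence $10\bar S=\ZZ/l\ZZ$, and so $P\subseteq11S-10S$.

If $d=2$, each $x\in P$ has at least $|P|^2/4$ representations $x=u+v-w$ with $u,v,w\in P$. At most $0.06|P|^2$ of them use an element outside $S$. So again $P\subseteq 2S-S\subseteq11S-10S$.

The isomorphism from $A^*$ to $A$ extends to a Freiman $2$-isomorphism on $11S-10S$. This maps $P$ to a proper $d$-dimensional progression of size at least $D$ on which $A$ has density greater than $d\alpha$, a contradiction.
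\end{proof}

In Proposition \ref{split}, the set $A\cup B$ has doubling $O(1)$ by Pl\"unnecke's inequality. Green and Ruzsa \cite[Theorem 1.4]{GR} proved that a set $S\subset\ZZ$ with $|S+S|\le K|S|$ is Freiman $k$-isomorphic to a subset of $[1,(16kK)^{12K^2}|S|]$. Such an isomorphism preserves the sizes of all the sumsets in the proposition. By Lemma \ref{model}, after replacing $D$ by $3D$, it is enough to prove Proposition \ref{split} when
\begin{equation}\label{dense}
A,B\subseteq[1,O(n)]\qquad\text{and}\qquad n\ge\eps^{-30}D/3.
\end{equation}

The pairs $(A_i,B_i)$ will arise as follows. Let $A=\{a_1<\dots<a_n\}$ and $B=\{b_1<\dots<b_n\}$ lie in an ordered abelian group. A \emph{block} of $(A,B)$ is a pair $(\{a_i,\dots,a_j\},\{b_i,\dots,b_j\})$, and its size is $j-i+1$. Its two \emph{remainders} are the pair formed by the earlier elements and the pair formed by the later ones. Their sumsets lie strictly below $a_i+b_i$ and strictly above $a_j+b_j$, respectively.

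\section{Finding a structured block}\label{s:block}

\begin{proposition}\label{block}
Given $\eta\in(0,1)$ and $C\ge1$, the following holds for all small enough $\kappa>0$. Let $1/2-\kappa\le\alpha\le1$ and $1\le D\le\kappa n$. Let $A,B\subseteq[1,Cn]$ be $(\alpha,D)$-sparse sets of size $n$ with $|A+B|\le2n/\alpha$. Then $(A,B)$ has a block $(A',B')$ of size $n'\ge\kappa n$ of one of the following types.
\begin{enumerate}
\item The sets $A'$ and $B'$ lie in $1$-dimensional progressions with the same common difference and the same length $L$, where $n'\ge(1-\eta)\alpha L$.
\item We have $\alpha\le3/5$. There are a lattice $\Lambda\subset\RR^2$ generated by vectors of length at most $\eta$, and a homomorphism $\pi:\Lambda\to\ZZ$ injective on $\Lambda\cap[0,2]^2$, such that $A'$ and $B'$ lie in translates of $\pi(\Lambda\cap[0,1]^2)$ and $n'\ge(1-\eta)|\Lambda\cap[0,1]^2|$.
\end{enumerate}
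\end{proposition}

We use the following limiting form of the regularity lemma, which is proved in Appendix \ref{s:app}. Here $\widehat\ZZ$ is the group of profinite integers and $\st$ denotes the standard part.

\begin{lemma}\label{limit}
Let $n$ be an unbounded nonstandard natural number. Let $\Omega$ be the group of nonstandard integers of size $O(n)$, with the Loeb measure $\nu$ induced by $|\cdot|/n$, and let $A,B\subset\Omega$ be internal. There are a compact connected metrisable abelian group $H$ and a surjective measure-preserving homomorphism $\phi:\Omega\to\RR\times G$, where $G=\widehat\ZZ\times H$, with these properties.
\begin{enumerate}
\item The first two coordinates of $\phi(m)$ are $\st(m/n)$ and the residues of $m$.
\item Every continuous homomorphism $G\to\TT$ pulls back to a map $m\mapsto\st(m\theta)$ with $\theta\in{}^*\TT$.
\item If $f,g:\RR\times G\to[0,1]$ are the densities of the push-forwards of $\nu|_A$ and $\nu|_B$, then $A+B$ contains almost all of $\phi^{-1}(\{f*g>0\})$.
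\end{enumerate}
\end{lemma}

We also need Kneser's inequality and its equality case \cite{Kn}. The form below follows from \cite[Corollary 1.2 and Theorem 1.5]{Ta} by letting the parameters tend to zero, as in \cite[\S3]{Ta}.

\begin{lemma}\label{kneser}
Let $S_1,S_2$ have positive measure in a compact connected abelian group $H$, and let $T=\{1_{S_1}*1_{S_2}>0\}$. Then $\mu(T)\ge\min\{1,\mu(S_1)+\mu(S_2)\}$. If $\mu(T)=\mu(S_1)+\mu(S_2)<1$, then up to null sets $S_1$ and $S_2$ are preimages of arcs under one continuous surjective homomorphism $H\to\TT$.
\end{lemma}

For $q\in\NN$ write $G_q=q\widehat\ZZ\times H$.

\begin{lemma}\label{equality}
Let $1/2\le\alpha\le1$. Let $F,F':G\to[0,1]$ have integrals $a,b>0$, and mean at most $\alpha$ on almost every coset of $H$. Then $T=\{F*F'>0\}$ satisfies $\mu(T)\ge(a+b)/(2\alpha)$. If equality holds and $a=b$, then after translating $F$ and $F'$ there is $q\in\NN$ for which one of the following holds up to null sets.
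\begin{enumerate}
\item The functions $F,F'$ are supported on $T=G_q$, and $qa=\alpha$.
\item We have $\alpha=1/2$ and $h=qa<1/2$, and $F=F'=1_{\chi^{-1}([0,h])}$ for a continuous surjective homomorphism $\chi:G_q\to\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subscripts denote fibres over $\xi\in\widehat\ZZ$. Let $u(\xi),v(\xi),w(\xi)$ be the means of $F_\xi,F'_\xi,1_{T_\xi}$. Put $U=\{u>0\}$ and $V=\{v>0\}$, and assume by symmetry that $\mu(U)\ge\mu(V)$. By Fubini's theorem, for almost all $(\xi,\xi')\in U\times V$ the function $F_\xi*F'_{\xi'}$ vanishes almost everywhere outside $T_{\xi+\xi'}$. Lemma \ref{kneser}, applied to the supports, gives
\begin{equation}\label{fibre}
w(\xi+\xi')\ge\min\{1,u(\xi)+v(\xi')\}\ge\frac{u(\xi)+v(\xi')}{2\alpha}.
\end{equation}
Hence
\[ \mu(T)\ge\frac1{\mu(V)}\int_V\int_Uw(\xi+\xi')\,d\xi\,d\xi'\ge\frac{a+b\mu(U)/\mu(V)}{2\alpha}\ge\frac{a+b}{2\alpha}. \]

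Suppose that equality holds and $a=b$. We ignore null sets. Then $\mu(U)=\mu(V)$, and $U+\xi'=\{w>0\}$ for almost all $\xi'\in V$. So $V$ lies in a coset of the stabiliser of $U$. This stabiliser is a closed subgroup of positive measure, hence equals some $q\widehat\ZZ$. Since $\mu(U)=\mu(V)$, both sets are single cosets, and we translate them to $q\widehat\ZZ$. Equality also holds in \eqref{fibre}. Integrating it over either variable shows that $u$ and $v$ both take the constant value $h=qa$ on $q\widehat\ZZ$, and then $\min\{1,2h\}=h/\alpha$. If $h\ge1/2$, we obtain (1).

If $h<1/2$, then $\alpha=1/2$ and $w=2h<1$ on $q\widehat\ZZ$. By Lemma \ref{kneser}, $F_\xi$ and $F'_{\xi'}$ are the indicators of sets $\psi^{-1}(p(\xi)+[0,h])$ and $\psi^{-1}(p'(\xi')+[0,h])$. Such a set determines $\psi$ up to sign, so one $\psi$ serves for almost all $\xi,\xi'$. The functions $e(p)$ and $e(p')$ are measurable, being constant multiples of Fourier coefficients of the fibres. Now $T_{\xi+\xi'}=\psi^{-1}(p(\xi)+p'(\xi')+[0,2h])$, so $e(p(\xi))e(p'(\xi'))$ depends only on $\xi+\xi'$. Comparing Fourier coefficients shows that $p$ and $p'$ differ by constants from one continuous homomorphism $p_0:q\widehat\ZZ\to\TT$. This gives (2), with $\chi(\xi,x)=\psi(x)-p_0(\xi)$.
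\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Suppose there are counterexamples with $\kappa\to0$. Take their ultraproduct and apply Lemma \ref{limit}. We write $\alpha\in[1/2,1]$ for the standard part of the parameter. Then $\nu(A)=\nu(B)=1$ and $\nu(A+B)\le2/\alpha$. Sparsity on progressions of bounded common difference shows that $f$ and $g$ have mean at most $\alpha$ on almost every coset of $H$. Let $\rho$ be the density of the push-forward of $\nu|_{A+B}$ to $\RR$.

For $0<s<1$ put
\[ x(s)=\st(a_{\lceil sn\rceil}/n),\qquad y(s)=\st(b_{\lceil sn\rceil}/n),\qquad z(s)=x(s)+y(s). \]
These functions are increasing and do not decrease distances, so preimages of null sets under them are null. Therefore almost every $s$ has the following properties. The functions $x,y$ are differentiable at $s$. The points $x(s),y(s),z(s)$ are Lebesgue points of $f,g,\rho$, where $f,g$ are viewed as maps $\RR\to L^1(G)$. The functions $F=f(x(s),\cdot)$ and $F'=g(y(s),\cdot)$ have mean at most $\alpha$ on almost every coset of $H$.

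Let $a,b$ be the integrals of $F,F'$. The integral of $f$ over $(-\infty,x(s)]\times G$ is $s$, so $ax'(s)=1$, and similarly $by'(s)=1$. Since $\int_0^1\rho(z(s))z'(s)\,ds\le\int\rho\le2/\alpha$, we can fix such an $s$ with
\begin{equation}\label{goods}
\rho(z(s))\,(1/a+1/b)\le2/\alpha.
\end{equation}

For standard $t>0$, let $(A_t,B_t)$ be the block with indices in $(sn,(s+t)n]$. Asymptotic notation now refers to $t\to0$. The push-forward of $\nu|_{A_t}$ has density within $o(t)$ of $1_{[x(s),x(s)+t/a]}\otimes F$ in $L^1$, and likewise for $B_t$. Hence, uniformly,
\[ f*g\ge\big(1_{[x(s),x(s)+t/a]}*1_{[y(s),y(s)+t/b]}\big)\otimes(F*F')-o(t). \]
With $T=\{F*F'>0\}$, it follows that $A+B$ contains all but measure $o(t)$ of
\[ \phi^{-1}\big([z(s),z(s+t)]\times T\big). \]
Thus $\mu(T)\le\rho(z(s))$. Lemma \ref{equality} and \eqref{goods} give
\[ \frac{a+b}{2\alpha}\le\mu(T)\le\rho(z(s))\le\frac{2ab}{\alpha(a+b)}. \]
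So $a=b$ and equality holds throughout. In particular $A_t+B_t$ has measure $o(t)$ outside $\phi^{-1}(\RR\times T)$. Write $\phi_G$ for the $G$-component of $\phi$. Considering the sets $m+B_t$, we find that
\begin{equation}\label{outlier}
\int_GF'(v)1_{G\setminus T}(\phi_G(m)+v)\,dv=o(1)\qquad\text{uniformly for all }m\in A_t.
\end{equation}
The same holds with $F$ and $B_t$ in place of $F'$ and $A_t$. As $\phi$ is onto, we may translate $A$ and $B$ so that $F,F'$ are as in Lemma \ref{equality}. By \eqref{outlier}, for small $t$ every element of $A_t\cup B_t$ is divisible by $q$. Each of $A_t,B_t$ lies in an interval of length $(1+o(1))tn/a$. In case (1) of Lemma \ref{equality}, the block is therefore of type (1).

In case (2), we have $T=\chi^{-1}((0,2h))$ with $2h<1$. So \eqref{outlier} forces $\chi(\phi_G(m))$ to lie within $o(1)$ of $[0,h]$ for all $m\in A_t\cup B_t$. Extend $\chi$ to $G$, and write $\chi(\phi_G(m))=\st(m\theta)$ with $\theta$ lifted to ${}^*\RR$. Fix $\lambda>1$ with $\lambda h<1/2$ and $\lambda^{-2}>1-\eta$, and set
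\[ \Lambda=\Big\{\Big(\frac{am}{\lambda tn},\frac{m\theta+k}{\lambda h}\Big):m,k\in{}^*\ZZ,\ q\mid m\Big\}. \]
Let $\pi$ send the displayed point to $m$. It is injective on $\Lambda\cap[0,2]^2$, since $1/(\lambda h)>2$. As $\phi$ and $\chi$ are onto, $\Lambda$ meets every standard open disc, so it is generated by infinitesimal vectors. Hence $|\Lambda\cap[0,1]^2|/(tn)$ has standard part $\lambda^2h/(qa)=\lambda^2$. For small $t$ the block is therefore of type (2).

In either case we fix a small standard $t$. By transfer, almost all of the counterexamples have a block of the required kind and of size at least $tn/2$. This is a contradiction.
\end{proof}

We now apply Proposition \ref{block} in the setting \eqref{dense}, and take $(A_5,B_5)$ and $(A_6,B_6)$ to be the remainders of the block $(A',B')$. To prove Proposition \ref{split}, it remains to find four pairs inside $(A',B')$, of total size $n'-n_0$ with $n_0\gg n'$, such that
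\begin{equation}\label{goal}
|A'+B'|\ge(2/\alpha-10\eps)n_0+\sum_{i=1}^4|A_i+B_i|.
\end{equation}
Note that $n'\ge\kappa n\ge2\eps^{-29}D$.

\section{The $2$-dimensional case}\label{s:two}

Suppose that the block is of type (2). We identify $A',B'$ with subsets of $\Lambda\cap[0,1]^2$, which preserves the sizes of sumsets. Put $M=|\Lambda\cap[0,1]^2|$. A convex subset of the square of area $s$ contains $(s+O(\eta))M$ points of each of $\Lambda$, $A'$ and $B'$.

Take a reduced basis of $\Lambda$. Its vectors have length at most $\eta$ and make an angle between $60^\circ$ and $120^\circ$. Let $(i_1,i_2)$ be coordinates in this basis. Let $\Pi$ be the rhombus with centre $(1/2,1/2)$ and sides of length $1/5$ parallel to the basis vectors.

Order $\Lambda$ lexicographically by $(i_1,i_2)$. Take the block $(A'',B'')$ in which $A''$ consists of the points of $A'$ whose first coordinate is in the range of $i_1$ on $\Pi$. Then order by $(i_2,i_1)$, and take the block $(A_0,B_0)$ of $(A'',B'')$ with $A_0=A'\cap\Pi$. It has size $n_0\gg n'$. The four remainders are our pairs $(A_i,B_i)$, and their sumsets are pairwise disjoint.

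Let $Q_A$ be the lattice box in which $i_1$ runs between its extreme values on $A''$, and $i_2$ between its extreme values on $A_0$. Define $Q_B$ similarly. By the counting estimate above, applied to each cut in turn, the sides of both boxes are within $O(\eta)$ of those of $\Pi$. So $A_0$ and $B_0$ have density $1-O(\eta)>\alpha$ in $Q_A$ and $Q_B$. Each box has a row and a column with at least this density, so by sparsity all their sides have fewer than $D$ points. Hence all their sides have at least $n_0/D\ge\eps^{-2}$ points. Sparsity also gives $|Q_A|,|Q_B|\ge n_0/(2\alpha)$.

If $w\in Q_A+Q_B$, the disc of radius $1/5$ about $w/2$ lies in the square. It is invariant under $u\mapsto w-u$, and each of $A',B'$ contains more than half of its lattice points. Thus $Q_A+Q_B\subseteq A'+B'$. The interior points of the box $Q_A+Q_B$ lie in none of the four sumsets $A_i+B_i$. If the sides of $Q_A$ and $Q_B$ have $l_1,l_2$ and $l_1',l_2'$ points, the number of these interior points is
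\[ (l_1+l_1'-3)(l_2+l_2'-3)\ge(1-\eps)\,4\sqrt{|Q_A||Q_B|}\ge(2/\alpha-5\eps)n_0. \]
This proves \eqref{goal}.

\section{The $1$-dimensional case}\label{s:one}

For a block of type (1) we need the following local Kneser inequality.

\begin{proposition}\label{local}
Let $(\alpha,\eps)$ be admissible with $\alpha\le3/5$, and let $0\le c\le\eta_0$. Let $\ell\ge\eps^{-25}D$ be an integer, and let $W$ be an interval of at least $\eps^{-2}\ell$ integers. Suppose that $A,B\subseteq W$ are $(\alpha,D)$-sparse, that $X\subseteq\{0,\dots,\ell-1\}$ has at least $c\ell$ elements, and that $A\cap(B+X)=\emptyset$. Then
\[ |A|+|B|\le\big(2\alpha(1-c)+\eps\big)|W|. \]
\end{proposition}

We first deduce \eqref{goal}. After affine changes of variable, $A',B'\subseteq[0,L)$. Applying sparsity to an interval $W\subseteq[0,L)$ and to its complement shows that each of $A',B'$ has $\alpha|W|+O(\eta L)$ elements in $W$.

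Take the block formed by the middle third of the indices. Let $n_0$ be its size, let $(A_1,B_1)$ and $(A_2,B_2)$ be its remainders, and let the other two pairs be empty. The two parts of the block span intervals $I_A,I_B$, of lengths $L_A,L_B$, whose endpoints are $L/3+O(\eta L)$ and $2L/3+O(\eta L)$. In particular $L_A+L_B\le5n_0$. With $I=I_A+I_B$, it suffices to prove
\begin{equation}\label{goal1}
|(A'+B')\cap I|\ge(2/\alpha-10\eps)n_0.
\end{equation}

For $z\in I$, both $A'$ and $z-B'$ have density $\alpha+O(\eta)$ on the interval $W_z=[z/2-L/4,z/2+L/4]$. If $\alpha>3/5$, it follows that $I\subseteq A'+B'$. Then \eqref{goal1} holds, since $L_A,L_B\ge n_0/\alpha$.

Suppose that $\alpha\le3/5$, and put $\ell=\lfloor\eps^4L\rfloor\ge\eps^{-25}D$. For $z\in I$ let
\[ X_z=\{0\le t<\ell:z+t\notin A'+B'\},\qquad c(z)=|X_z|/\ell. \]
Then $A'$ is disjoint from $z-B'+X_z$. We must have $c(z)<\eta_0$. Otherwise Proposition \ref{local}, applied on $W_z$ with $c=\eta_0$, would give $2\alpha-O(\eta)\le2\alpha(1-\eta_0)+\eps$.

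We may therefore apply Proposition \ref{local} with $c=c(z)$ on much shorter intervals. Put $r=\lfloor\eps^2L\rfloor$, and let $a(x)$ and $b(x)$ be the densities of $A'$ and $B'$ on $[x-r,x+r]$. Whenever $x+y=z\in I$, we get
\[ a(x)+b(y)\le2\alpha(1-c(z))+\eps. \]
Let $x$ be the nearest integer to the image of $z$ under the increasing affine map from $I$ onto $I_A$, and average over $z\in I$. The functions $a,b$ change by $O(1/r)$ between consecutive integers, so the averages of $a(x)$ and $b(y)$ are $n_0/L_A+O(\eps^2)$ and $n_0/L_B+O(\eps^2)$. The average of $1-c(z)$ is the density of $A'+B'$ on $I$, up to $O(\eps^2)$. Hence
\[ |(A'+B')\cap I|\ge\frac{L_A+L_B}{2\alpha}\Big(\frac{n_0}{L_A}+\frac{n_0}{L_B}-\eps-O(\eps^2)\Big)\ge(2/\alpha-10\eps)n_0. \]
This is \eqref{goal1}. Only Proposition \ref{local} remains to be proved.

\section{The local Kneser inequality: lifting to a lattice}\label{s:lattice}

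Suppose, in this section and the next, that Proposition \ref{local} fails. Sparsity gives $|A|+|B|\le2\alpha|W|$, so $c\ge\eps/2$. Put $\sigma=c+\gamma$ and $\tau=\eps^4$. By admissibility,
\begin{equation}\label{sigma}
\eps/2\le\sigma\le2\eta_0,\qquad\sigma^2\le2c^2+2\gamma^2\le3\eta_0c.
\end{equation}
Some half-open interval of length $\tau\ell$ contains at least $(c-\tau)\tau\ell$ elements of $X$. Let $z_0$ be the least of them, and replace $X,B,W$ by $X-z_0$, $B+z_0$ and $W+\{0,\dots,\ell-1\}$. Now $0\in X$, the diameter of $X$ is less than $\ell$, and $A$ and $B+X$ are disjoint subsets of $W$. Moreover
\begin{gather}
|X\cap[0,\tau\ell)|\ge(c-\tau)\tau\ell,\label{subwindow}\\
|A|+|B|\ge\big(2\alpha(1-c)+3\eps/4\big)|W|.\label{fail}
\end{gather}

\begin{lemma}\label{noap}
If $j\le1/(20\sigma)$ and $t\ne0$, then $j(X-X)$ does not contain $\{t,2t,\dots,Dt\}$.
\end{lemma}

\begin{proof}
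By \eqref{fail}, $|W|-|A|-|B|\le\sigma|W|$. As $|A|\le3|W|/5$, we have $|B|\ge|W|/3$. For $z,z'\in X$, both $B+z$ and $B+z'$ lie in $W\setminus A$, so $|(B+z)\setminus(B+z')|\le3\sigma|B|$. By the triangle inequality, $|(B+u)\setminus B|\le0.15|B|$ for all $u\in j(X-X)$. If the lemma failed, averaging would give $b\in B$ such that $B$ has density at least $0.85>\alpha$ on $b+\{t,\dots,Dt\}$.
\end{proof}

The next lemma is the case $d=3$, $G=\ZZ$ of a theorem of Tao and Vu \cite[Theorem 1.21]{TV2}.

\begin{lemma}\label{taovu}
There is an absolute constant $C_2\in\NN$ with the following property. If $X\subset\ZZ$ is finite and non-empty and $k^3|X|\ge C_2|kX|$, then there are integers $x,x'$ and a proper progression $Q=\{i_1v_1+i_2v_2:|i_j|\le N_j\}$, with integers $N_1,N_2\ge0$, such that $x+Q\subseteq kX\subseteq x'+C_2Q$.
\end{lemma}

\begin{proposition}\label{lattice}
There are a lattice $\Lambda\subset\RR^2$, a set $Y\subset\Lambda$ and a positive integer $q\ll1/\eps$ with these properties.
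\begin{enumerate}
\item The map $\pi(x,y)=\ell x$ sends $\Lambda$ onto $q\ZZ$, with kernel $\{0\}\times\ZZ$. In particular $\det\Lambda=q/\ell$.
\item The set $Y$ contains $0$, generates $\Lambda$, and is mapped bijectively onto $X$ by $\pi$. It lies in $[-1,1]\times[-O(\sigma),O(\sigma)]$.
\item Every non-zero vector of $\Lambda$ has length at least $\eps^4/D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=\lfloor1/(160C_2\sigma)\rfloor$. We have $|kX|\le k\ell$, while $k^2c\ge C_2$ by \eqref{sigma}. So Lemma \ref{taovu} gives $Q$ with
\[ Q\subseteq k(X-X)\subseteq2C_2Q,\qquad|Q|\gg|X|\ge c\ell. \]
Lemma \ref{noap} shows that $N_1,N_2<D$. As $|Q|$ is much larger than $D$, we have $N_1,N_2\ge1$, and hence $v_1,v_2\ne0$ and $N_1N_2\gg c\ell$.

Give $\RR^2$ the norm $\|i\|=\max_j|i_j|/N_j$, and put $\pi_0(i)=i_1v_1+i_2v_2$. The kernel of $\pi_0$ on $\ZZ^2$ is generated by $w=(v_2,-v_1)/v$, where $v=\gcd(v_1,v_2)$. We claim that $\|w\|>6C_2$. Suppose not, and say $N_1|v_1|\le N_2|v_2|$. Every multiple of $v$ of absolute value at most $2N_2|v_2|$ can be written as $\pi_0(i)$ with $0\le i_1<|w_1|$, and then $|i_2|\le2N_2+|w_2|$. These multiples form a symmetric $1$-dimensional progression which contains $Q$ and lies in $8C_2Q\subseteq8C_2k(X-X)$. This contradicts Lemma \ref{noap}.

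It follows that each $t\in k(X-X)$ has a unique preimage $\hat t\in\ZZ^2$ of norm at most $2C_2$, and that $\widehat{t+t'}=\hat t+\hat t'$ whenever $t,t',t+t'\in k(X-X)$. For $t\in X$ we get $\widehat{kt}=k\hat t$, so $\|\hat t\|\le2C_2/k\ll\sigma$.

Relabel so that $|w_1|>N_1$, and consider the linear map $i\mapsto(\pi_0(i)/\ell,\,i_1/w_1)$. It sends $w$ to $(0,1)$ and multiplies areas by $v/\ell$. Let $\Lambda_0$ and $Y_0$ be the images of $\ZZ^2$ and $\{\hat t:t\in X\}$. Then $Y_0\subset[-1,1]\times[-O(\sigma),O(\sigma)]$. The image of the unit ball is a symmetric convex subset of $[-k,k]\times[-1,1]$ of area $\gg c$. It therefore contains a disc about $0$ of radius $\gg c/k\gg\eps^2$. By Lemma \ref{noap} and the properness of $Q$, this disc cannot contain $u,2u,\dots,Du$ for a non-zero $u\in\Lambda_0$. Thus non-zero vectors of $\Lambda_0$ have length $\gg\eps^2/D$.

A line therefore contains $O(\eps^{-2}D)$ points of $Y_0$, which is fewer than $|Y_0|$. So $Y_0$ generates a lattice of rank $2$. This lattice projects under $\pi$ onto some $q\ZZ$ and meets the vertical axis in $\{0\}\times p\ZZ$, where $p,q\in\NN$. By Pick's theorem for the convex hull of $Y_0$, its covolume $pq/\ell$ is $O(1/|Y_0|)$. Hence $pq\ll1/\eps$. Dividing the second coordinate by $p$ gives $\Lambda$ and $Y$.
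\end{proof}

The absence of short vectors lets us apply sparsity to rectangles.

\begin{lemma}\label{equi}
Let $Y'\subseteq Y$ have at least $\eps^{10}\ell$ elements. Then every line contains fewer than half of the points of $Y'$. Let $\Lambda'$ be the lattice generated by $Y'-Y'$, let $\Gamma$ be a coset of $\Lambda'$ in $\Lambda$, and let $R$ be a rectangle with sides at least $\tau$. Then
\[ |\Gamma\cap R|=(1+O(\eps^2))\frac{\operatorname{area}(R)}{\det\Lambda'},\qquad|\pi^{-1}(S)\cap\Gamma\cap R|\le(\beta+O(\eps^2))|\Gamma\cap R| \]
for every $(\alpha,D)$-sparse set $S$.
\end{lemma}

\begin{proof}
A line contains $O(\eps^{-4}D)$ points of $Y$, which gives the first claim. By Pick's theorem $\det\Lambda'\ll\eps^{-10}/\ell$. A reduced basis of $\Lambda'$ therefore satisfies $|u_1||u_2|\ll\eps^{-10}/\ell$. Since $|u_j|\ge\eps^4/D$, it follows that $|u_j|\ll\eps^{-14}D/\ell\le\eps^{11}$. Partition $\Gamma$ into translates of
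\[ \{i_1u_1+i_2u_2:0\le i_j<\lceil\eps^6/|u_j|\rceil\}. \]
Each translate has diameter $O(\eps^6)$ and size $\gg\eps^{22}\ell\ge\eps^{-3}D$. It is mapped injectively by $\pi$ onto a proper $2$-dimensional progression, on which $S$ has density at most $\beta$. The parallelograms corresponding to translates near the boundary of $R$ have total area $O(\eps^6/\tau)\operatorname{area}(R)$. Both estimates follow.
\end{proof}

Taking $Y'=Y$ shows that Lemma \ref{equi} applies to $\Gamma=\Lambda$.

\section{The local Kneser inequality: horizontal bands}\label{s:bands}

We begin with an isoperimetric lemma. It is a local counterpart of the fact that a connected Cayley graph has connectivity comparable to its degree.

\begin{lemma}\label{connect}
Let $\Lambda\subset\RR^2$ be any lattice and let $R$ be a rectangle centred at $0$. Let $Y\subseteq\Lambda\cap R$ be such that $Y-Y$ generates $\Lambda$ and every line contains fewer than half of the points of $Y$. Let $\cA,\cB\subseteq\Lambda$ satisfy $\cA\cap(\cB+Y)=\emptyset$, and put
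\[ \Delta_y=\Lambda\setminus\big(\cA\cup(\cB+y)\big). \]
If a translate $x+R$ meets both $\cA$ and $\cB$, then
\[ \EE_{y\in Y}\,|\Delta_y\cap(x+20\cdot R)|\ge|Y|/10. \]
\end{lemma}

\begin{proof}
Suppose not, and put $m=|Y|/5$. The set $Y_1$ of $y\in Y$ with $|\Delta_y\cap(x+20\cdot R)|<m$ has more than $|Y|/2$ elements. Since $\cB+Y$ misses $\cA$,
\begin{equation}\label{few}
\big|\big((\cB+Y)\setminus(\cB+y')\big)\cap(x+20\cdot R)\big|<m\qquad(y'\in Y_1).
\end{equation}
Call $u\in\Lambda$ \emph{good} if $u+Y_1$ meets $\cB$.

Let $u\in x+15\cdot R$ be good, say $u+y_1\in\cB$ with $y_1\in Y_1$. If $y\in Y$ and $u+y\notin\cB$, then $u+y_1+y\in(\cB+Y)\setminus(\cB+y_1)$. By \eqref{few},
\begin{equation}\label{mostly}
|(u+Y)\setminus\cB|<m.
\end{equation}
Now fix $y\in Y$ and $y'\in Y_1$. By \eqref{few}, fewer than $m$ points $b\in\cB\cap(u+Y)$ have $b+y-y'\notin\cB$. So fewer than $2m<|Y_1|$ points of $u+y-y'+Y$ lie outside $\cB$, and $u+y-y'$ is good.

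The set $Y-Y_1$ generates $\Lambda$ as a group. It contains the symmetric set $Y_1-Y_1$, which generates a subgroup of finite index, so it also generates $\Lambda$ as a semigroup. As $\cB$ meets $x+R$, there is a good point $u_0\in x+2\cdot R$. Given $u\in\Lambda\cap(x+3\cdot R)$, write $u-u_0\in5\cdot R$ as a sum of elements of $Y-Y_1\subseteq2\cdot R$. The Steinitz lemma \cite{GS} says that vectors of norm at most $1$ and sum $0$ in a normed plane can be ordered so that all partial sums have norm at most $2$. Applying it to our summands minus their mean, we can arrange that all partial sums of the original summands lie in $13\cdot R$. By the previous paragraph, $u$ is good.

Finally, fix $a\in\cA\cap(x+R)$ and $y_1\in Y$, and count the pairs $(y,y')\in Y\times Y_1$ with $a-y-y_1+y'\in\cB$. Each point $a-y-y_1$ is good, so by \eqref{mostly} there are at least $|Y|(|Y_1|-m)>\frac35|Y||Y_1|$ such pairs. On the other hand $a-y\notin\cB$, so each pair has $a-y+y'\in(\cB+Y)\setminus(\cB+y')$. By \eqref{few} there are at most $\frac15|Y||Y_1|$ pairs, a contradiction.
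\end{proof}

We return to $\Lambda$ and $Y$ from Proposition \ref{lattice}. Let $\cA,\cB\subseteq\Lambda$ be the preimages of $A,B$ under $\pi$, and define $\Delta_y$ as in Lemma \ref{connect}. These sets are invariant under translation by $(0,1)$, and $\cA\cap(\cB+Y)=\emptyset$.

\begin{lemma}\label{window}
After translating $A$ and $B$ by a common integer, the following hold.
\begin{enumerate}
\item The densities $a,b$ of $\cA,\cB$ on $\Lambda\cap[0,1)^2$ satisfy $a+b\ge\beta(1-c)+\eps/2$.
\item Divide $[0,1)^2$ into $\lceil1/\sigma\rceil$ equal horizontal bands. The bands that miss $\cA$ have total height at least $0.45$, and so do the bands that miss $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition each residue class modulo $q$ into consecutive translates of $q\ZZ\cap[0,\ell)$, which we call tiles. Keep the tiles that meet $W$, together with one more at each end of each class. Define the deficit of a tile $P$ to be $2\alpha-(|A\cap P|+|B\cap P|)/|P|$. It is non-negative by sparsity. The tiles have total size $|W|+O(\ell)$, so by \eqref{fail} their mean deficit is at most $\omega=2\alpha c-\eps/2$.

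Call a tile heavy if its deficit exceeds $101\omega$. The end tiles are heavy. The tiles within $50$ places of a heavy tile of the same class have mean deficit greater than $\omega$. So some other tile has deficit at most $\omega$. Translate it to $q\ZZ\cap[0,\ell)$. This gives (1), and also $a,b\ge\alpha-\omega\ge1/2-O(\sigma)$.

Each of $A,B$ has density at least $\alpha-O(c)$ on the union of this tile and its $100$ neighbours. Apply sparsity to the two ends of that union. We find that $A$, and $B+z$ for every $z\in X$, have density at least $\alpha-O(c)$ on $q\ZZ\cap[-40\ell,40\ell]$. These two sets are disjoint, so
\[ |\Delta_y\cap([-40,40]\times[0,1))|\ll\sigma\ell\qquad(y\in Y). \]
Choose $R=[-1,1]\times[-O(\sigma),O(\sigma)]$ to contain $Y$ and a translate of a band. Apply Lemma \ref{connect} at the centre $x$ of each band that meets both $\cA$ and $\cB$. Modulo $(0,1)$, the rectangles $x+20\cdot R$ cover each point $O(1)$ times. So there are $O(\sigma\ell/|Y|)=O(\sigma/c)$ such bands. By \eqref{sigma} their total height is $O(\eta_0)$. By Lemma \ref{equi}, the bands meeting $\cB$ have total height at least $b-O(\eps^2)$, and similarly for $\cA$. This gives (2).
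\end{proof}

For real $s,u$, put $\Sigma_s=[0,1)\times[s,s+\eps^2)$ and $Y_u=Y\cap([0,\tau)\times[u,u+\tau))$, and define the step functions
\[ f(s)=\frac{\det\Lambda}{\eps^2}|\cA\cap\Sigma_s|,\qquad g(s)=\frac{\det\Lambda}{\eps^2}|\cB\cap\Sigma_s|,\qquad h(u)=\frac{\det\Lambda}{\tau^2}|Y_u|. \]
The functions $f,g$ have period $1$, and $h$ is supported on an interval of length $O(\sigma)<0.4$. We regard all three as functions on $\TT$. Lemma \ref{window}, \eqref{subwindow} and Lemma \ref{equi} give
\begin{equation}\label{integrals}
\int(f+g)\ge\beta(1-c)+\frac\eps2-O(\eps^2),\qquad\int h\ge c-\tau,\qquad h\le1+O(\eps^2).
\end{equation}
There are $O(1/\eps)$ bands, so by Lemma \ref{window} each of $f,g$ vanishes on a set of measure at least $0.45-O(\eps)\ge0.4$.

\begin{lemma}\label{bandineq}
If $h(u)>0$, then $f(s+u)+g(s)\le1+O(\eps^2)$ for all $s$. If $h(u)\ge\sqrt\eps$, then $f(s+u)+g(s)\le\beta+O(\eps^2)$ for all $s$.
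\end{lemma}

\begin{proof}
Cover $\Sigma_{s+u}+[0,\tau)^2$ by a minimal grid of half-open squares of side $\tau$, which we call inner squares, and add a margin $40$ squares wide. The union $\Sigma$ of all the squares has area $(1+O(\eps^2))\eps^2$. For each $y\in Y_u$, the three sets
\[ \cA\cap\Sigma_{s+u},\qquad(\cB\cap\Sigma_s)+y,\qquad\Delta_y\cap\Sigma \]
are disjoint subsets of $\Lambda\cap\Sigma$. With Lemma \ref{equi}, this proves the first claim.

Suppose that $h(u)\ge\sqrt\eps$. Then $|Y_u|\ge\sqrt\eps\,\tau^2\ell/q\ge\eps^{10}\ell$, so Lemma \ref{equi} applies to $Y_u$. Let $\Lambda'$ be the lattice generated by $Y_u-Y_u$. By the disjointness above, it suffices to prove, for each coset $\Gamma$ of $\Lambda'$ in $\Lambda$, that
\begin{equation}\label{cosetgoal}
\EE_{y\in Y_u}|\Delta_y\cap\Gamma\cap\Sigma|\ge(\gamma-O(\eps^2))|\Gamma\cap\Sigma|.
\end{equation}
Put $m=\tau^2/\det\Lambda'$, so that $|Y_u|\ge\sqrt\eps\,m\ge\sqrt{C_0}\,\gamma m$. For a square $S$ of the grid, let $w(S)=\EE_{y\in Y_u}|\Delta_y\cap\Gamma\cap S|$. Call $S$ heavy if $w(S)\ge81^2\gamma m$.

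Fix $y_0\in Y_u$ and $R=[-2\tau,2\tau]^2$, and let $S$ be an inner square with centre $x$. Suppose first that $\Gamma\cap(x+R)$ misses $\cA$ or misses $\cB+y_0$. Then for each $y\in Y_u$ the set $\Gamma\cap S$ meets at most one of $\cA$ and $\cB+y$. By Lemma \ref{equi}, $w(S)\ge(\gamma-O(\eps^2))m$.

Otherwise we apply Lemma \ref{connect} inside $\Gamma$, to the sets $\cA\cap\Gamma$, $(\cB+y_0)\cap\Gamma$ and $Y_u-y_0$. It shows that the $81^2$ squares within $40$ places of $S$ have total weight at least $\sqrt{C_0}\,\gamma m/10$. As $C_0$ is large, one of them is heavy.

The squares within $40$ places of a heavy square have mean weight at least $\gamma m$. Every other inner square has weight at least $(\gamma-O(\eps^2))m$, and the margin contains a proportion $O(\eps^2)$ of the squares. This proves \eqref{cosetgoal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Suppose that $U\subset\TT$ is a non-empty finite union of arcs with $\mu(U)\le0.4$, and that $f(s+u)+g(s)\le\Theta$ for all $s\in\TT$ and $u\in U$. We claim that
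\begin{equation}\label{layer}
\int(f+g)\le\Theta(1-\mu(U)).
\end{equation}
Indeed, for $0<\lambda<\Theta$ the sets $\{f>\lambda\}$ and $\{g>\Theta-\lambda\}+U$ are disjoint. If both level sets have positive measure, Kneser's inequality in $\TT$ gives
\[ \mu(\{f>\lambda\})+\mu(\{g>\Theta-\lambda\})\le1-\mu(U). \]
If one of them is null, this still holds, because the other has measure at most $0.6$. Since $f,g\le\Theta$, integrating over $\lambda$ proves \eqref{layer}.

Let $U_0=\{h>0\}$ and $U_1=\{h\ge\sqrt\eps\}$. Combining \eqref{layer} with Lemma \ref{bandineq} and \eqref{integrals}, we get
\[ \mu(U_0)\le1-\beta(1-c)\le c+\gamma,\qquad\mu(U_1)\le c-\eps/3. \]
The second bound also holds if $U_1$ is empty, as $c\ge\eps/2$. Therefore
\begin{align*}
c-\tau\le\int h&\le(1-\sqrt\eps)\mu(U_1)+\sqrt\eps\,\mu(U_0)+O(\eps^2)\\
&\le c-\eps/4+\gamma\sqrt\eps+O(\eps^2).
\end{align*}
Since $\gamma\sqrt\eps\le\eps/\sqrt{C_0}$, this is a contradiction.
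\end{proof}

This completes the proof of Proposition \ref{split}, and hence of Theorems \ref{main} and \ref{general}.

\section{Examples}\label{s:ex}

\begin{proof}[Proof of Proposition \ref{sharp}(1)]
Let $\|x\|$ be the distance from $x$ to the nearest integer. For small $t>0$ let
\[ S=\{(x,y)\in\TT^2:10t\le\|x\|+\|y\|\le1/2-t\}. \]
Then $s=\mu(S)=1/2-2t-198t^2$. The set $S+S$ lies in $\{\|x\|+\|y\|\le1-2t\}$, which has measure $1-8t^2$. Choose $t\sim\delta/16$ so that $4+\delta=2(1-4t^2)/s$. Let $\theta=(\sqrt2,\sqrt3)$ and
\[ A=\{m\in\ZZ:|m|\le N,\ m\theta\in S\}. \]
Then $A=-A$, and equidistribution gives $|A+A|\le(4+\delta)|A|$ for large $N$.

The set $S$ has density at most $1-22t$ on every coset of a circle subgroup $\{(pu,qu):u\in\TT\}$, where $\gcd(p,q)=1$. If $pq=0$, this is a direct computation. Otherwise the function $\varphi=\cos2\pi x+\cos2\pi y$ is positive on $S$ and has mean zero on the coset. If $|p|=|q|$, it changes sign under $u\mapsto u+1/2$, so the density is at most $1/2$. If $|p|\ne|q|$, it has mean square $1$ and is bounded by $2$, so it is negative on a proportion at least $1/8$ of the coset.

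Let $N\to\infty$, with implied constants depending on $\delta$ and $\lambda$. Let $P$ be a proper progression with $|P|\ge\lambda|A|$. If $P$ is $1$-dimensional and $A$ has density at least $1/3$ on it, then its common difference is $O(1)$. By equidistribution the density is at most $s+o(1)\le2/(4+\delta)-t^2$.

Since $4/(4+\delta)=1-4t+O(t^2)$, it remains to rule out a sequence of $2$-dimensional $P$, with $L_1,L_2\ge2$, on which $A$ has density at least $1-21t$. Looking at a dense row and a dense column gives $L_i|v_i|\ll N$. Pass to a subsequence along which the distribution of $m\theta$, for $m\in P$, converges weakly to a measure $\nu$. As $S$ is closed, $\nu(S)\ge1-21t$. We may also assume that, for each $k\in\ZZ^2$ and each $i$, the quantity $L_i\|v_ik\cdot\theta\|$ is bounded or tends to infinity. The $k$ for which both are bounded form a group $\Gamma$, and $\hat\nu$ vanishes outside $\Gamma$. If $\Gamma$ had rank at most $1$, then $\nu$ would be invariant under a circle subgroup, giving $\nu(S)\le1-22t$.

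So $\Gamma\supseteq r\ZZ^2$ for some $r\in\NN$. There are then vectors
\[ u_i=rv_i(1,\theta)+(0,e_i)\in\ZZ^3,\qquad|e_i|\ll1/L_i. \]
Since $L_1L_2\gg N$, the integer vector $u_1\times u_2$ is bounded, and its inner product with $(1,\theta)$ is $O(1/N)$. It therefore vanishes for large $N$. Thus $u_i=r_i(v,k)$ for integers $r_1,r_2$, a non-zero integer $v$ and some $k\in\ZZ^2$. As $P$ is proper, some $i$ has $L_i|r_i|\gg|P|\gg N$. This gives $v=O(1)$ and $|v\theta-k|\ll1/N$, which is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(2)]
The construction is similar to \cite[Example 1.10]{MM}. Let $L\ge2$, let $\eps=1/(5L)$, and let $N$ be large. Form $A$ by keeping each element of
\[ A_0=\{x+100Ny:0\le x<N,\ 0\le y<L\} \]
independently with probability $1-1/(3L)$. With high probability $|A|\ge(L-1/2)N$, so $|A+A|\le2N(2L-1)\le4|A|$. There are only polynomially many proper $2$-dimensional progressions on which $A_0$ has density at least $3/4$. By Chernoff's inequality we may therefore assume that $A$ has density at most $1-1/(4L)<1-\eps$ on every proper $2$-dimensional progression of size at least $N$.

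A $1$-dimensional progression with more than $N$ elements of $A$ has common difference at most $100L$ and meets at least two of the intervals forming $A_0$. The density of $A$ on it is then less than $1/3$. So any $1$-dimensional progression on which $A$ has density at least $1/2-\eps$ has size at most $3N\le30\eps|A|$.
\end{proof}

\appendix

\section{The limit group}\label{s:app}

Limit objects of this kind are standard; see Szegedy \cite{Sz}. We include the construction in the form that we need.

\begin{proof}[Proof of Lemma \ref{limit}]
The maps $m\mapsto\st(m\theta)$ on $\Omega$, for $\theta\in{}^*\TT$, form a group $\Xi$. Those with $\theta=O(1/n)$ form a copy of $\RR$, and the torsion subgroup is $\QQ/\ZZ$. Both are divisible, so $\Xi=\RR\oplus\QQ/\ZZ\oplus\Xi'$ with $\Xi'$ torsion-free. By summing a geometric series, characters from different cosets of $\RR$ are orthogonal on every interval. By Bessel's inequality, there is a countable subgroup $\Xi_0\le\Xi'$ such that the Fourier coefficients of $1_A$ and $1_B$ vanish outside $\Xi_1=\RR\oplus\QQ/\ZZ\oplus\Xi_0$.

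Let $H$ be the dual of the discrete group $\Xi_0$. It is compact, metrisable and connected. Evaluation of characters defines a homomorphism $\phi:\Omega\to\RR\times\widehat\ZZ\times H$ satisfying (1) and (2). By orthogonality and Weyl's criterion, $\phi$ preserves measure. Its image is therefore dense, and it is onto by countable saturation.

Every Fourier coefficient of $1_A-f\circ\phi$ vanishes. On $\Xi_1$ this follows from the definition of $f$. Outside $\Xi_1$ both terms have coefficient zero, because $f\circ\phi$ is approximated in $L^1$ by combinations of characters from $\Xi_1$ restricted to intervals. Take a bounded internal lifting of $1_A-f\circ\phi$, supported on an interval of length $O(n)$. Its Fourier transform is uniformly infinitesimal. By Plancherel's theorem, the convolution of $1_A-f\circ\phi$ with any bounded measurable function of bounded support vanishes almost everywhere. The same is true for $1_B-g\circ\phi$. Hence $1_A*1_B=(f*g)\circ\phi$ almost everywhere, which gives (3).
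\end{proof}

\end{document}
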